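\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\nc}{\operatorname{\mathsf{nc}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sCM}{\underline{\operatorname{CM}}\,}
\newcommand{\sh}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
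\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

\title[Torsion pairs in 2-Calabi-Yau categories]{Torsion pairs in
2-Calabi-Yau categories with maximal rigid objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the torsion pairs in every connected Hom-finite
2-Calabi-Yau triangulated category with a non-zero maximal rigid
object. Each is given by a rigid object together with a set of its
cells. This extends the classification of Holm, J\o rgensen and Rubey
for cluster tubes, and it removes the cluster tilting hypothesis from
a theorem of Zhou and Zhu. In an arbitrary connected 2-Calabi-Yau
category, we show that any other torsion pair is a bounded t-structure
or has an infinite rigid set in both halves. We deduce a criterion for
the number of torsion pairs to be finite, and we count them for
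weighted curves of positive genus and for isolated singularities of
type $cA$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Torsion pairs in triangulated categories were introduced by O.\,Iyama
and Y.\,Yoshino \cite{IY}. They include t-structures, co-t-structures
and cluster tilting subcategories as special cases, and it is natural
to ask for a list of all torsion pairs in a given category. For the
2-Calabi-Yau categories of cluster theory the answer is often
combinatorial.

A basic example is the cluster tube $\C_n$ of rank $n$. T.\,Holm,
P.\,J\o rgensen and M.\,Rubey \cite[thms.\ 1.1 and 1.3]{HJR} showed
that its torsion pairs are described by periodic Ptolemy diagrams.
Such a diagram is obtained by cutting an $\infty$-gon along
non-crossing arcs and then drawing, in each of the resulting polygons,
either all diagonals or none. They also found the number of torsion
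pairs, which is
\begin{equation} \label{eq:Tn}
\T_n=\sum_{\ell\ge 0}2^{\ell+1}\binom{n-1+\ell}{\ell}
\binom{2n-1}{n-1-2\ell}.
\end{equation}

Similar descriptions exist in Dynkin types $A$ and $D$
\cite{HJR-A,HJR-D} and for marked surfaces \cite{ZZZ}. Y.\,Zhou and
B.\,Zhu \cite[thm.\ 4.4]{ZZ-t} classified the torsion pairs in all
2-Calabi-Yau categories with a cluster tilting object. Their theorem
does not apply to cluster tubes, which have maximal rigid objects but
no cluster tilting objects \cite{BMV}. Many categories of
Cohen-Macaulay modules behave in the same way \cite{BIKR}. For
categories of this kind the only further classification we know is due
to H.\,Chang and B.\,Zhu \cite{CZ}. They treat the standard categories
with finitely many indecomposable objects, using a list of these
categories and polygon models for them.

In this paper we show that the classification for cluster tubes holds
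in every connected 2-Calabi-Yau category with a non-zero maximal rigid
object. The ground field is arbitrary, and no geometric model or
enhancement is needed.

We say that two indecomposable objects $a$ and $b$ \emph{cross} if
$\Ext^1(a,b)\neq 0$. Let $r$ be a rigid object, possibly zero, and
consider the indecomposable objects which are not summands of $r$ and
cross no summand of $r$. The equivalence relation generated by
crossing divides them into classes, which we call the \emph{cells} of
$r$. For a set $S$ of cells, let $\X(r,S)$ be the additive subcategory
spanned by the summands of $r$ and the members of the cells in $S$.
Write $S^c$ for the set of the remaining cells.

The finite graph $\Delta(t)$ in part (iii) below is defined in Section
\ref{sec:model}. If $t$ is cluster tilting, it is the underlying graph
of the quiver of $\End(t)$.

\begin{Theorem} \label{thm:main}
Let $\C$ be a connected 2-Calabi-Yau category with a non-zero maximal
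rigid object. For each basic rigid object $r$ choose a basic maximal
rigid object $t_r$ with $r$ as a summand. There are bijections between
the following sets:
\begin{enumerate}
\item[(i)] Torsion pairs in $\C$.
\item[(ii)] Pairs $(r,S)$, where $r$ is a basic rigid object and $S$
is a set of cells of $r$.
\item[(iii)] Pairs consisting of a basic rigid object $r$ and a set of
connected components of the graph obtained from $\Delta(t_r)$ by
deleting the summands of $r$.
\end{enumerate}
The torsion pair corresponding to $(r,S)$ is
$\big(\X(r,S),\Sigma\,\X(r,S^c)\big)$.
\end{Theorem}

The next statement was proved in \cite{ZZ-t} for categories with a
cluster tilting object.

\begin{Corollary} \label{cor:t}
In a category as in Theorem \ref{thm:main}, both halves of every
torsion pair are functorially finite, and there are no non-trivial
t-structures or co-t-structures.
\end{Corollary}

We deduce Theorem \ref{thm:main} from a result which assumes nothing
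about rigid objects. A \emph{rigid set} is a set of pairwise
non-isomorphic indecomposable objects none of which crosses itself or
any of the others.

\begin{Theorem} \label{thm:general}
Let $(\X,\X^{\perp})$ be a torsion pair in a connected 2-Calabi-Yau
category $\C$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $\X=\X(r,S)$ for a basic rigid object $r$ and a set $S$ of
cells of $r$.
\item[(b)] $\C$ has no non-zero rigid object, and $(\X,\X^{\perp})$ is
a bounded t-structure.
\item[(c)] Both $\X$ and $\X^{\perp}$ contain an infinite rigid set.
\end{enumerate}
\end{Theorem}

We do not classify the pairs in (b) and (c). Example \ref{ex:sharp}
shows that neither case can be omitted, so the hypothesis of Theorem
\ref{thm:main} cannot be dropped either.

Theorem \ref{thm:general} also shows exactly when the number of
torsion pairs is finite, as it is for cluster tubes.

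\begin{Theorem} \label{thm:finite}
A connected 2-Calabi-Yau category has finitely many torsion pairs if
and only if it has finitely many indecomposable rigid objects and no
bounded t-structure. The number of torsion pairs is then
$\sum_r 2^{c(r)}$, where $r$ runs through the basic rigid objects and
$c(r)$ is the number of cells of $r$.
\end{Theorem}

We evaluate this sum for two families which are not covered by the
earlier results. For instance, the cluster category of a weighted
projective curve of positive genus with weights $p_1,\ldots,p_m$ has
$2^{1-m}\,\T_{p_1}\cdots\T_{p_m}$ torsion pairs.

Our starting point is the idea of Zhou and Zhu \cite{ZZ-mut,ZZ-t} that
a torsion pair becomes a t-structure in a suitable reduction. They
rule out non-trivial t-structures by truncating a cluster tilting
object. In our setting the reduction may have direct factors without
any non-zero rigid objects, and categories of that kind can have many
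t-structures. The proof therefore needs two new steps. First we use an
inequality of S.\,Mukai to split off a factor on which the t-structure
is bounded (Proposition \ref{prop:t}). Then we show that reduction at
a non-zero rigid object never produces such a factor (Proposition
\ref{prop:key}).

Section \ref{sec:torsion} collects the background on torsion pairs and
reductions. In Section \ref{sec:model} we study cells and describe
them by a finite graph. Section \ref{sec:classification} proves the
classification and recovers the case of cluster tubes. The enumeration
is carried out in Section \ref{sec:enumerate}.

\section{Torsion theory in 2-Calabi-Yau categories}
\label{sec:torsion}

Let $K$ be a field and let $(-)^*$ denote the $K$-dual. By a
\emph{2-Calabi-Yau category} we mean an essentially small, $K$-linear,
Hom-finite, Krull-Schmidt triangulated category with natural
isomorphisms $\Hom(a,b)\cong\Hom(b,\Sigma^2a)^*$. Writing
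$\Ext^k(a,b)=\Hom(a,\Sigma^kb)$, we have
\[
\Ext^k(a,b)\cong\Ext^{2-k}(b,a)^*,
\]
and we refer to this as \emph{duality}. The category is
\emph{connected} if it is non-zero and is not the direct sum of two
non-zero triangulated subcategories. Throughout, $\C$ is a
2-Calabi-Yau category.

Subcategories are full and closed under isomorphisms, finite direct
sums and direct summands. Objects are counted up to isomorphism. For
classes of objects $\X$ and $\Y$, the class $\X*\Y$ consists of the
objects $c$ which occur in a triangle $x\to c\to y\to\Sigma x$ with
$x\in\X$ and $y\in\Y$. The operation $*$ is associative.

\begin{Definition}
A pair $(\X,\Y)$ of subcategories is a \emph{torsion pair} if
$\Hom(\X,\Y)=0$ and $\C=\X*\Y$. It is a \emph{t-structure} if in
addition $\Sigma\X\subseteq\X$, and a \emph{co-t-structure} if in
addition $\Sigma^{-1}\X\subseteq\X$.
\end{Definition}

In a torsion pair both halves are closed under extensions, $\X$ is
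contravariantly finite and $\Y$ is covariantly finite. Moreover,
$\Y=\X^{\perp}=\Sigma\nc\X$, where
\[
\X^{\perp}=\{c\mid\Hom(\X,c)=0\},\qquad
\nc\X=\{c\mid\Ext^1(\X,c)=0\}.
\]
The subcategory $\X\cap\nc\X$ is called the \emph{core}. Its
indecomposable objects form a rigid set.

An object $r$ is \emph{rigid} if $\Ext^1(r,r)=0$. It is \emph{maximal
rigid} if, in addition, $r\oplus c$ is rigid only for $c\in\add r$.
Let $r$ be rigid. Completing a right $\add r$-approximation of an
object $c$ gives a triangle
\begin{equation} \label{eq:approx}
r_0\to c\to\Sigma z\to\Sigma r_0
\qquad\text{with } r_0\in\add r,\ z\in\nc r.
\end{equation}
Hence $(\add r,\Sigma\nc r)$ is a torsion pair, and dually so is
$(\nc r,\Sigma\add r)$. In particular $\nc r$ is functorially finite.

Put $e(c)=\dim\Ext^1(c,c)$. The following inequality is due to Mukai
\cite{Mukai} for sheaves on K3 surfaces. See \cite{HMS} for its use in
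triangulated categories, and compare the proof of
\cite[thm.\ 4.1]{ZZ-t}.

\begin{Lemma} \label{lem:Mukai}
Let $a\xrightarrow{u}c\xrightarrow{v}b\xrightarrow{w}\Sigma a$ be a
triangle with $\Hom(a,b)=0$. Then $e(a)+e(b)\le e(c)$.
\end{Lemma}

\begin{proof}
Let $W$ be the space of triples
\[
(\alpha,\gamma,\beta)\in\Ext^1(a,a)\oplus\Ext^1(c,c)\oplus\Ext^1(b,b)
\]
with $\gamma u=(\Sigma u)\alpha$ and $(\Sigma v)\gamma=\beta v$. By
duality $\Hom(b,\Sigma^2a)=0$. Thus every pair $(\alpha,\beta)$
satisfies $(\Sigma\alpha)w=-(\Sigma w)\beta$ and extends to a morphism
of triangles. This gives $\dim W\ge e(a)+e(b)$.

If a triple in $W$ has $\gamma=0$, then $\alpha$ factors through a
morphism $a\to b$, and $\beta$ factors through a morphism
$\Sigma a\to\Sigma b$. Both are therefore zero, so $\dim W\le e(c)$.
\end{proof}

For algebraically closed $K$ the next lemma is contained in
\cite[prop.\ 3.5]{ZZ-max}, which follows \cite{DK}. The same argument
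works over any field, and we include it.

\begin{Lemma} \label{lem:rank}
If $\C$ has a basic maximal rigid object $t$ with $n$ indecomposable
summands, then every rigid set has at most $n$ elements.
\end{Lemma}

\begin{proof}
Let $a$ be rigid and apply \eqref{eq:approx} with $r=t$ and $c=a$. The
object $z$ is rigid by Lemma \ref{lem:Mukai}, so it lies in $\add t$.
Thus $a$ is the cone of a morphism $t'\to t''$ in $\add t$. We attach
to this morphism the class $[t'']-[t']$ in the split Grothendieck
group $\mathbb{Z}^n$ of $\add t$.

For a rigid set with $n+1$ elements these classes are linearly
dependent. After taking direct sums and adding identity morphisms, we
obtain morphisms $f,g\colon t'\to t''$ in $\add t$ whose cones are
rigid and not isomorphic.

Let $\pi\colon t''\to a$ be the morphism to the cone of $f$, and let
$h\in\Hom(t',t'')$. Since $a$ is rigid, $\pi h=uf$ for some
$u\colon t''\to a$. Since $t$ is rigid, $u=\pi p$ for some
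$p\in\End(t'')$. Then $\pi(h-pf)=0$, so $h=pf+fq$ for some
$q\in\End(t')$.

This says that the orbit map of $f$ under the automorphism groups of
$t'$ and $t''$ has surjective differential. After extending scalars to
$\overline{K}$, the orbit of $f$ in $\overline{K}\otimes\Hom(t',t'')$
is therefore open. So is the orbit of $g$, and hence the two orbits
coincide. Regard $f$ and $g$ as modules over the algebra of triangular
$2\times2$ matrices over $\End(t)$. By the Noether-Deuring theorem
they are already isomorphic over $K$. Their cones are then isomorphic,
a contradiction.
\end{proof}

We shall use the reduction of Iyama and Yoshino in the following form.

\begin{Proposition}[{\cite[sec.\ 4]{IY}}] \label{prop:IY}
Let $r$ be rigid, and let $\C_r$ be the quotient of $\nc r$ by the
morphisms which factor through $\add r$. Then $\C_r$ is a 2-Calabi-Yau
category, whose suspension $\sh{1}$ has the following properties.
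\begin{enumerate}
\item[(a)] If $z\to r_0\to z'\to\Sigma z$ is a triangle with
$z,z'\in\nc r$ and $r_0\in\add r$, then $z'\cong z\sh1$ in $\C_r$.
Every $z\in\nc r$ is the first term of such a triangle.
\item[(b)] A triangle $z_1\to z_2\to z_3\to\Sigma z_1$ with all
$z_i\in\nc r$ induces a triangle $z_1\to z_2\to z_3\to z_1\sh1$ in
$\C_r$.
\item[(c)] $\Hom_{\C_r}(z,z'\sh1)\cong\Ext^1_{\C}(z,z')$ for all
$z,z'\in\nc r$.
\end{enumerate}
\end{Proposition}

We identify the indecomposable objects of $\C_r$ with those of $\nc r$
which do not lie in $\add r$. If $z$ is such an object, then (a) with
$r_0=0$ shows that
\begin{equation} \label{eq:shift}
\Sigma^{\varepsilon}z\in\nc r\ \Longrightarrow\
\Sigma^{\varepsilon}z\cong z\sh{\varepsilon}
\qquad(\varepsilon=\pm1).
\end{equation}
The symbols $\Hom$ and $\Ext$ without a subscript refer to $\C$.

\section{A combinatorial model: crossings and cells}
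\label{sec:model}

By duality, crossing is a symmetric relation. The \emph{crossing
graph} of $\C$ has the indecomposable objects as vertices, and two of
them are joined if they cross.

\begin{Lemma} \label{lem:blocks}
Every indecomposable object $c$ crosses $\Sigma c$. The components of
the crossing graph span the connected direct factors of $\C$. The
cells of a rigid object $r$ span the connected direct factors of
$\C_r$.
\end{Lemma}

\begin{proof}
We have $\Ext^1(c,\Sigma c)\cong\End(c)^*\neq0$. Each component is
therefore stable under $\Sigma^{\pm1}$, and $\Ext^k(a,b)=0$ for all
$k$ when $a$ and $b$ lie in different components. So the components
span triangulated direct factors. Conversely, objects of different
direct factors do not cross. The last statement follows by applying
this to $\C_r$ and using Proposition \ref{prop:IY}(c).
\end{proof}

In particular, each cell of $r$ is stable under $\sh{\pm1}$, and
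every morphism between members of different cells factors through
$\add r$.

The next lemma is a version of the decomposition theorem in
\cite[sec.\ 3]{ZZ-t} for arbitrary rigid objects.

\begin{Lemma} \label{lem:split}
Let $\C$ be connected and let $r$ be rigid. Let $\Z_1,\Z_2$ be
subcategories of $\nc r$ such that each indecomposable object of
$\nc r$ lies in one of them, and suppose that
\[
\Hom(\Z_1,\Z_2)=\Hom(\Z_2,\Z_1)=\Ext^1(\Z_1,\Z_2)=0.
\]
Then $\Z_1=0$ or $\Z_2=0$.
\end{Lemma}

\begin{proof}
Put $\mathsf{A}_i=\Z_i*\Sigma\Z_i$. By duality $\Ext^k(\Z_1,\Z_2)=0$
for $k=0,1,2$, and hence $\Ext^1(\mathsf{A}_1,\mathsf{A}_2)=0$.

By \eqref{eq:approx} every object is the cone of a morphism in
$\nc r$. Such a morphism is the direct sum of a morphism in $\Z_1$ and
a morphism in $\Z_2$. So every indecomposable object lies in
$\mathsf{A}_1$ or $\mathsf{A}_2$. It cannot lie in both, since it
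would then cross nothing. As the crossing graph is connected, one of
the $\mathsf{A}_i$ contains no indecomposable object. Since
$\Z_i\subseteq\mathsf{A}_i$, the claim follows.
\end{proof}

Let $s$ be an indecomposable summand of a rigid object $r$. Since $\C$
has a Serre functor, there is a left almost split morphism $s\to c$ in
$\C$ \cite[thm.\ I.2.4]{RVdB}. Its composite with a left
$\nc r$-approximation of $c$ is left almost split in $\nc r$. Thus
$\nc r$ has a minimal left almost split morphism $s\to s^+$, and
dually a minimal right almost split morphism $s^-\to s$. Let $r^+$ be
the direct sum of the objects $s^+$.

\begin{Lemma} \label{lem:detect}
Let $b$ belong to a cell of $r$. If $\Hom_{\C_r}(r^+,b)=0$, then
$\Hom(r,b)=0$.
\end{Lemma}

\begin{proof}
A morphism $s\to b$ is not a split monomorphism, so it factors as
$s\to s^+\to b$. By assumption the second factor passes through some
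$r_0\in\add r$. The composite $s\to s^+\to r_0$ lies in the radical.
Hence the $\End(r)$-module $M=\Hom(r,b)$ satisfies
$M=M\cdot\rad\End(r)$, and so $M=0$.
\end{proof}

Connectedness now ties every cell to $r$. Compare \cite{XO}, where it
is used to control the objects which do not cross a maximal rigid
object.

\begin{Proposition} \label{prop:attached}
Let $\C$ be connected and let $r\neq0$ be rigid. Then each cell of $r$
contains an object $b$ with $\Hom(r,b)\ne0$, and $r$ has only finitely
many cells.
\end{Proposition}

\begin{proof}
Suppose that $B$ is a cell with $\Hom(r,B)=0$. For $b\in B$ we have
$\Sigma^{-1}b\in\nc r$, so $\Sigma^{-1}b\cong b\sh{-1}$ by
\eqref{eq:shift}. Since $\sh{-1}$ permutes $B$, it follows that $B$ is
stable under $\Sigma^{\pm1}$.

Let $\Z_1$ be spanned by $r$ and the other cells, and let $\Z_2$ be
spanned by $B$. Then $\Ext^1(\Z_1,\Z_2)=0$. By stability
$\Ext^k(\Z_1,\Z_2)=0$ for all $k$, and by duality
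$\Hom(\Z_2,\Z_1)=0$. This contradicts Lemma \ref{lem:split}.

By Lemma \ref{lem:detect}, each cell therefore contains a summand of
$r^+$. So there are finitely many cells.
\end{proof}

The zero object of a connected category has exactly one cell, so the
number of cells is finite in all cases.

Recall that a morphism between indecomposable objects of a
Krull-Schmidt category is \emph{irreducible} if it lies in $\rad$ but
not in $\rad^2$. The components of a minimal almost split morphism are
irreducible.

\begin{Definition}
Let $t$ be a basic rigid object. The vertices of the graph $\Delta(t)$
are the indecomposable summands of $t$ and the cells of $t$. A summand
$s$ is joined to another vertex $v$ if the category $\nc t$ has an
irreducible morphism, in either direction, between $s$ and $v$, or
between $s$ and a member of $v$ when $v$ is a cell. There are no other
edges.
\end{Definition}

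\begin{Proposition} \label{prop:graph}
Let $r$ be a summand of a basic rigid object $t$, and let
$\Delta(t)\setminus r$ be obtained from $\Delta(t)$ by deleting the
summands of $r$. Each vertex of $\Delta(t)\setminus r$ lies in a
unique cell of $r$. This induces a bijection between the components of
$\Delta(t)\setminus r$ and the cells of $r$.
\end{Proposition}

\begin{proof}
By Proposition \ref{prop:IY}(c), the object $t$ is rigid in $\C_r$ and
has the same cells there as in $\C$. A morphism between indecomposable
objects outside $\add r$ which factors through $\add r$ lies in
$\rad^2$. Hence the graph of $t$, formed in $\C_r$, is
$\Delta(t)\setminus r$. It is the disjoint union of the graphs formed
in the connected factors of $\C_r$, and none of these is empty, by
\eqref{eq:approx}. In view of Lemma \ref{lem:blocks}, it remains to
show that $\Delta(t)$ is connected whenever $\C$ is.

Divide the vertices of $\Delta(t)$ into two sets with no edge between
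them. Let $\Z_1$ and $\Z_2$ be the subcategories which these sets
span. Then $\Ext^1(\Z_1,\Z_2)=0$. Let $J_k$ be the ideal of $\nc t$
generated by the $k$th power of the radical of $\add t$. Thus $J_0$
consists of the morphisms which factor through $\add t$, and $J_k=0$
for large $k$. We prove by induction that
$\Hom(\Z_1,\Z_2)\subseteq J_k$.

The case $k=0$ holds because morphisms between different cells factor
through $\add t$. Consequently, every morphism $z_1\to z_2$ with
$z_i\in\Z_i$ is a sum of composites $z_1\to s\to z_2$, where $s$ is an
indecomposable summand of $t$. Assume the claim for $k$.

If $s\in\Z_1$, then $s\to z_2$ factors as $s\to s^+\to z_2$ with
$s^+\in\Z_1$. The first factor is radical and the second lies in
$J_k$, so the composite lies in $J_{k+1}$. If $s\in\Z_2$, then
$z_1\to s$ factors as $z_1\to s^-\to s$ with $s^-\in\Z_2$, and the
same argument applies.

We conclude that $\Hom(\Z_1,\Z_2)=0$, and by symmetry
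$\Hom(\Z_2,\Z_1)=0$. By Lemma \ref{lem:split}, one of the two sets of
vertices is empty.
\end{proof}

\section{The classification of torsion pairs}
\label{sec:classification}

We begin with the easy half of the classification; compare
\cite{ZZ-mut,ZZ-t}.

\begin{Proposition} \label{prop:construct}
Let $r$ be rigid and let $S$ be a set of cells of $r$. Then
$\big(\X(r,S),\Sigma\,\X(r,S^c)\big)$ is a torsion pair with core
$\add r$.
\end{Proposition}

\begin{proof}
Put $\X=\X(r,S)$ and $\Y=\X(r,S^c)$. By the definition of cells we
have $\Ext^1(\X,\Y)=0$ and $\nc r\subseteq\X*\Y$. Since cells are
stable under $\sh1$, Proposition \ref{prop:IY}(a) gives
$\Sigma\X\subseteq\X*\Sigma\add r$. Hence, by \eqref{eq:approx},
\[
\C=\add r*\Sigma\nc r\subseteq
(\add r*\X)*\Sigma(\add r*\Y)=\X*\Sigma\Y.
\]
The last equality holds because the extensions in both brackets split.
The core is $\X\cap\Y=\add r$.
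\end{proof}

For the converse we need to understand t-structures. Let $(\U,\V)$ be
a t-structure in a 2-Calabi-Yau category $\D$. As in \cite{BBD}, put
$\D^{\le k}=\Sigma^{-k}\U$ and $\D^{\ge k+1}=\Sigma^{-k}\V$. Denote
the truncation functors by $\sigma_{\le k}$ and $\sigma_{\ge k}$, and
the cohomology functors, with values in the heart
$\D^{\le0}\cap\D^{\ge0}$, by $H^k$. Define
\[
\D_-=\bigcap_k\D^{\le k},\qquad
\D_0=\bigcup_{k\ge0}\big(\D^{\le k}\cap\D^{\ge-k}\big),\qquad
\D_+=\bigcap_k\D^{\ge k}.
\]
The t-structure is \emph{bounded} if $\D=\D_0$.

\begin{Proposition} \label{prop:t}
Suppose that one of $\U$ and $\V$ contains no infinite rigid set. Then
the heart has no non-zero rigid object. Whenever the heart has no
non-zero rigid object, the following hold:
\begin{enumerate}
\item[(a)] $\D=\D_-\oplus\D_0\oplus\D_+$.
\item[(b)] $\D_0$ has no non-zero rigid object.
\item[(c)] For $d\in\D$ and $b\in\D_0$ we have
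$\Hom_{\D}(d,\Sigma^kb)=0$ for almost all $k$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $h$ be an indecomposable rigid object of the heart. Then
$\Ext_{\D}^k(h,h)$ vanishes for $k<0$, for $k=1$ and, by duality, for
$k>2$. So the objects $\Sigma^{3j}h$ with $j\in\mathbb{Z}$ form a
rigid set. Those with $j\ge0$ lie in $\U$, and those with $j<0$ lie in
$\V$. This proves the first statement.

Now suppose that the heart has no non-zero rigid object, and let
$d\in\D$. Lemma \ref{lem:Mukai} applies to the triangles
\[
\sigma_{\le N}d\to d\to\sigma_{\ge N+1}d
\qquad\text{and}\qquad
\sigma_{\le k-1}d\to\sigma_{\le k}d\to\Sigma^{-k}H^kd.
\]
It gives $\sum_{|k|\le N}e(H^kd)\le e(d)$ for every $N$. Every
non-zero $H^kd$ contributes at least $1$ to this sum. Hence
\emph{at most $e(d)$ of the objects $H^kd$ are non-zero}. A bounded
object without cohomology is zero, so (b) follows.

Choose $N>0$ such that $H^kd=0$ for $|k|\ge N$. Then
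\[
\sigma_{\le-N}d\cong\sigma_{\le-N-1}d\cong\sigma_{\le-N-2}d\cong\cdots,
\]
so this object lies in $\D_-$. Similarly $\sigma_{\ge N}d\in\D_+$.
Therefore $\D=\D_-*\D_0*\D_+$. The three subcategories are stable
under $\Sigma^{\pm1}$, and there are no non-zero morphisms from any of
them to a later one. By duality there are none in the opposite
direction either. This proves (a).

In (c) we may now assume that $d\in\D_0$. The space
$\Ext^k_{\D}(d,b)$ vanishes for $k\ll0$ because both objects are
bounded. Its dual $\Ext_{\D}^{2-k}(b,d)$ vanishes for $k\gg0$ for the
same reason.
\end{proof}

The next result is the key step. It shows that properties (b) and (c)
cannot both hold for a non-zero factor of a proper reduction.

\begin{Proposition} \label{prop:key}
Let $\C$ be connected, let $r\ne0$ be rigid, and let $B$ be a cell of
$r$. Suppose that for each $b\in B$ there is an integer $k$ with
$\Hom_{\C_r}(r^+,b\sh{k})=0$. Then $B$ contains a rigid object.
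\end{Proposition}

\begin{proof}
Suppose not, and let $\Z'$ be spanned by $r$ and the cells other than
$B$. Then every rigid object of $\nc r$ lies in $\Z'$. Apply
\eqref{eq:approx} to the rigid object $c=\Sigma^{j+1}r$. The object
$z$ in that triangle is rigid by Lemma \ref{lem:Mukai}, so $z\in\Z'$.
This shows that
\begin{equation} \label{eq:allshifts}
\Sigma^jr\in(\Sigma^{-1}\add r)*\Z'\qquad\text{for all }j\in\mathbb{Z}.
\end{equation}

Let $b\in B$, choose $k$ as in the hypothesis, and put
$b'=b\sh{k}\in B$. By Lemma \ref{lem:detect} we have $\Hom(r,b')=0$.
Every morphism from an object of $\Z'$ to $b'$ factors through
$\add r$, so $\Hom(\Z',b')=0$. Moreover $\Hom(\Sigma^{-1}r,b')=0$
because $b'\in\nc r$. Now \eqref{eq:allshifts} gives
\[
\Hom(\Sigma^jr,b')=0\qquad\text{for all }j\in\mathbb{Z}.
\]
In particular all shifts $\Sigma^jb'$ lie in $\nc r$. Repeated use of
\eqref{eq:shift} shows that $b\cong b'\sh{-k}\cong\Sigma^{-k}b'$, and
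therefore $\Hom(r,b)=0$. As $b\in B$ was arbitrary, this contradicts
Proposition \ref{prop:attached}.
\end{proof}

We can now prove the classification results stated in the
introduction.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\Y=\nc\X$, so that $\X^{\perp}=\Sigma\Y$. Suppose that (c) fails.
Then one of $\X$ and $\Y$ contains no infinite rigid set. In
particular the core $\X\cap\Y$ equals $\add r$ for a basic rigid
object $r$. Both $\X$ and $\Y$ lie between $\add r$ and $\nc r$. Let
$\U$ be the image of $\X$ in $\D=\C_r$, and let $\V$ be obtained by
applying $\sh1$ to the image of $\Y$.

(1) We check that $(\U,\V)$ is a t-structure in $\D$. Proposition
\ref{prop:IY}(c) gives $\Hom_{\D}(\U,\V)=0$. Each $z\in\nc r$ occurs
in a triangle $y\to x\to z\to\Sigma y$ with $x\in\X$ and $y\in\Y$. By
Proposition \ref{prop:IY}(b) we get $z\in\U*\V$.

For $x\in\X$, the decomposition of $\Sigma x$ gives a triangle
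$x\to y\to x'\to\Sigma x$ with $x'\in\X$ and $y\in\Y$. As $\X$ is
closed under extensions, $y\in\X\cap\Y=\add r$. Hence
$x\sh1\cong x'\in\U$ by Proposition \ref{prop:IY}(a).

(2) By Proposition \ref{prop:IY}(c), one of $\U$ and $\V$ contains no
infinite rigid set. So Proposition \ref{prop:t} applies, and
$\D=\D_-\oplus\D_0\oplus\D_+$ with $\D_-\subseteq\U$ and
$\D_+\subseteq\V$.

Suppose that $\D_0=0$. Then $\U=\D_-$ is a direct factor of $\C_r$. By
Lemma \ref{lem:blocks} it is spanned by a set $S$ of cells of $r$.
Thus $\X=\X(r,S)$, and (a) holds.

Suppose that $\D_0\neq0$. Then $\D_0$ contains a cell $B$ of $r$. By
parts (b) and (c) of Proposition \ref{prop:t}, this cell contains no
rigid object and satisfies the vanishing hypothesis of Proposition
\ref{prop:key}. This is only possible if $r=0$. But then $\D=\C$ is
connected, so $\C=\D_0$ and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
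Case (b) of Theorem \ref{thm:general} is excluded by hypothesis, and
case (c) by Lemma \ref{lem:rank}. So the map from (ii) to (i) given by
Proposition \ref{prop:construct} is surjective. It is injective
because the core determines $r$, and $\X(r,S)$ then determines $S$.

The objects $t_r$ exist by Lemma \ref{lem:rank}, and the graphs
$\Delta(t_r)$ are finite by Proposition \ref{prop:attached}.
Proposition \ref{prop:graph} gives the bijection between (ii) and
(iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:t}]
Interchanging $S$ and $S^c$ shows that $\X(r,S)$ is, up to suspension,
both the first and the second half of a torsion pair. So it is
functorially finite.

Suppose that $\X(r,S)$ is closed under $\Sigma^{\varepsilon}$, where
$\varepsilon=\pm1$. An indecomposable summand $s$ of $r$ would cross
the object $\Sigma^{\varepsilon}s\in\X(r,S)$, which is impossible.
Hence $r=0$. There is then only one cell, so $\X(r,S)$ is $0$ or $\C$.
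\end{proof}

The main theorem of \cite{HJR} is phrased in terms of torsion pairs
whose first half has finitely many indecomposable objects. For these
we need no hypothesis on the rigid objects of $\C$.

\begin{Corollary}
Let $\C$ be connected. The torsion pairs $(\X,\X^{\perp})$ such that
$\X$ has finitely many indecomposable objects correspond bijectively
to the pairs $(r,S)$, where $r$ is a basic rigid object and $S$ is a
set of finite cells of $r$.
\end{Corollary}

\begin{proof}
In cases (b) and (c) of Theorem \ref{thm:general}, the subcategory
$\X$ has infinitely many indecomposable objects. The claim follows
from Propositions \ref{prop:construct} and \ref{prop:attached}.
\end{proof}

\begin{Example} \label{ex:tube}
We recover the classification for the cluster tube $\C_n$. Its
indecomposable objects are the arcs $(i,j)$ of the $\infty$-gon, where
$j-i\ge2$, taken modulo translation by $n$. Two objects cross if and
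only if some of their representing arcs cross; see \cite{BM} and
\cite[sec.\ 3]{HJR}.

A basic rigid object $r$ is thus an $n$-periodic set of non-crossing
arcs. These arcs have length at most $n$, so there are finitely many
choices for $r$. They cut the $\infty$-gon into finite polygons and
one infinite polygon, whose vertices are the integers lying strictly
beneath no arc. The diagonals of a polygon with at least four vertices
are connected by crossings, while diagonals of different polygons do
not cross. So $r$ has one infinite cell, and one finite cell for each
translation class of finite polygons with at least four vertices.
Taking $r=0$ shows that $\C_n$ is connected.

Theorem \ref{thm:main} applies for $n\ge2$. For $n=1$ there are no
non-zero rigid objects, and $\Sigma$ fixes every object, so Theorem
\ref{thm:general} gives the same conclusion. The infinite cell belongs
to exactly one of $S$ and $S^c$. Hence exactly one half of each
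torsion pair has finitely many indecomposable objects. That half
arises from a periodic dissection by filling some of the finite
polygons with all their diagonals. These are the Ptolemy diagrams of
\cite[thm.\ 1.1]{HJR}, in the form used in \cite[sec.\ 5]{HJR}, and
the longest arcs of $r$ over each point give the wings.
\end{Example}

\begin{Example} \label{ex:sharp}
Neither (b) nor (c) can be omitted from Theorem \ref{thm:general}.

(1) Let $\C$ be the bounded derived category of complexes of
$K[[x,y]]$-modules with cohomology of finite length. It is
2-Calabi-Yau by local duality. It is connected, because every non-zero
object maps non-trivially to a shift of $K$. The standard t-structure
is bounded. The Euler form vanishes, since it takes the value $1-2+1$
on $(K,K)$. So $e(M)=2\dim\End(M)>0$ for each non-zero module $M$ of
finite length. By Proposition \ref{prop:t}(b) there are no non-zero
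rigid objects. The standard t-structure therefore satisfies (b) and
neither (a) nor (c).

(2) The cluster category of type $A_\infty$ \cite{HJ} is connected and
has non-zero rigid objects. The arcs $(i,j)$ with $j\le0$ span the
first half of a non-trivial t-structure \cite{Ng}. By the proof of
Corollary \ref{cor:t}, it does not satisfy (a). It does not satisfy
(b) either, so it satisfies only (c).
\end{Example}

\section{Enumeration of torsion pairs}
\label{sec:enumerate}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Each basic rigid object $r$ gives a torsion pair with first half
$\add r$, and the shifts of a bounded t-structure are pairwise
different. So both conditions are necessary.

If they hold, then cases (b) and (c) of Theorem \ref{thm:general} do
not occur. By Proposition \ref{prop:construct}, the torsion pairs then
correspond to the pairs $(r,S)$. There are finitely many $r$, and each
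has finitely many cells by Proposition \ref{prop:attached}.
\end{proof}

For the cluster tube $\C_n$ the sum $\sum_r2^{c(r)}$ is the number
$\T_n$ in \eqref{eq:Tn}, by \cite[thm.\ 1.3]{HJR}. We now evaluate it
in two further cases. From here on $K$ is algebraically closed of
characteristic zero.

Let $\mathbb{X}$ be a smooth connected projective curve of genus $g$
with $m\ge0$ weighted points of weights $p_1,\ldots,p_m\ge2$. The
category $\coh\mathbb{X}$ is hereditary and Ext-finite, and it has
Serre duality with translation $\tau$. Its cluster category
\[
\C_{\mathbb{X}}=D^b(\coh\mathbb{X})/(\tau^{-1}\circ\Sigma)
\]
is 2-Calabi-Yau \cite{Keller}. It has the same indecomposable objects
as $\coh\mathbb{X}$, and as in \cite{BMRRT} we have
\[
\Ext^1_{\C_{\mathbb{X}}}(a,b)\cong
\Ext^1_{\mathbb{X}}(a,b)\oplus\Ext^1_{\mathbb{X}}(b,a)^*.
\]
We use the following standard facts; see \cite{Kussin,RVdB}.
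\begin{itemize}
\item An indecomposable sheaf is a vector bundle or a torsion sheaf.
The indecomposable torsion sheaves form pairwise orthogonal tubes, one
for each point. The weighted points give tubes of ranks
$p_1,\ldots,p_m$, and all other tubes have rank one.
\item Let $E$ be a vector bundle. On torsion sheaves,
$\Ext^1_{\mathbb{X}}(E,-)$ vanishes and $\Ext^1_{\mathbb{X}}(-,E)$ is
exact. The sum of the numbers $\dim\Ext^1_{\mathbb{X}}(M,E)$ over the
simple sheaves $M$ of any one tube is $\rk E$.
\item Given one simple sheaf $M_i$ at each weighted point, there is a
line bundle $L$ with $\Ext^1_{\mathbb{X}}(M_i,L)\neq0$ for all $i$.
\end{itemize}

\begin{Theorem}
If $g\ge1$, then the number of torsion pairs in $\C_{\mathbb{X}}$ is
\[
2^{1-m}\,\T_{p_1}\cdots\T_{p_m}.
\]
\end{Theorem}

\begin{proof}
Let $E\ne0$ be a vector bundle on $\mathbb{X}$. The direct image of
$\mathcal{E}nd(E)$ on the underlying curve is a subsheaf of full rank
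in the endomorphism bundle of the direct image of $E$. So it has
degree at most zero, and Riemann-Roch gives
\[
\dim\Hom_{\mathbb{X}}(E,E)-\dim\Ext^1_{\mathbb{X}}(E,E)
\le(1-g)(\rk E)^2\le0.
\]
Thus $E$ is not rigid. The crossing relation within a tube is that of
the cluster tube of the same rank. Hence the basic rigid objects are
the sums $r=r_1\oplus\cdots\oplus r_m$, where $r_i$ is a basic rigid
object of $\C_{p_i}$. In particular there are finitely many.

A torsion sheaf crosses a vector bundle if and only if one of its
composition factors does. In the model of Example \ref{ex:tube}, the
composition factors of an arc correspond to the vertices strictly
beneath it. A member of a finite cell of $r_i$ lies beneath an arc of
$r_i$, so all its composition factors occur in $r_i$. It therefore
crosses no vector bundle in $\nc r$. Hence the finite cells of the
$r_i$ are also cells of $r$.

We claim that there is exactly one further cell. For each $i$, choose
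a vertex of the infinite polygon of $r_i$. It gives a simple sheaf
$M_i$ which is not a composition factor of $r_i$. Choose a line bundle
$L$ which crosses every $M_i$. It crosses no other simple sheaf at a
weighted point, so $L\in\nc r$. It does cross the long arcs in the
infinite cell of each $r_i$. Finally, every object in a tube of rank
one lies in $\nc r$ and crosses all vector bundles. This proves the
claim.

Taking $r=0$ shows that $\C_{\mathbb{X}}$ is connected. The simple
sheaf at an unweighted point is fixed by $\Sigma$, so there is no
bounded t-structure. We have shown that
$c(r)=1+\sum_i(c(r_i)-1)$, where $c(r_i)$ is computed in $\C_{p_i}$.
Theorem \ref{thm:finite} now gives the number
$2\prod_i(\T_{p_i}/2)$.
\end{proof}

For the second family, let $\mathfrak{m}$ be the maximal ideal of
$K[[x,y]]$. Let $f_1,\ldots,f_n\in\mathfrak{m}$ be irreducible and
pairwise non-associate. For a non-empty subset
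$I\subseteq\{1,\ldots,n\}$ put
\[
f_I=\prod_{i\in I}f_i,\qquad R_I=K[[x,y,u,v]]/(uv-f_I),
\]
and let $R=R_{\{1,\ldots,n\}}$. Each $R_I$ is regular or has an
isolated singularity. The stable category $\sCM R$ of maximal
Cohen-Macaulay modules is 2-Calabi-Yau and satisfies
$\Sigma^2\cong\mathrm{id}$; see \cite{BIKR}.

We use three results of O.\,Iyama and M.\,Wemyss
\cite[thms.\ 1.10 and 1.12]{IW}.
\begin{itemize}
\item The basic rigid objects of $\sCM R$ are the direct sums of ideals
\[
\bigoplus_{j=1}^{k-1}\,(u,f_{I_1\cup\cdots\cup I_j}),
\]
where $(I_1,\ldots,I_k)$ is an ordered partition of $\{1,\ldots,n\}$
into non-empty sets.
\item The reduction at this object is equivalent to
$\sCM R_{I_1}\oplus\cdots\oplus\sCM R_{I_k}$.
\item There is a cluster tilting object if and only if no $f_i$ lies
in $\mathfrak{m}^2$.
\end{itemize}
Different ordered partitions give different objects. Indeed, under
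Kn\"orrer periodicity the ideals $(u,f_I)$ correspond to the pairwise
non-isomorphic modules $K[[x,y]]/(f_I)$.

\begin{Theorem}
Suppose that $R$ is singular, that $b$ of the $f_i$ lie in
$\mathfrak{m}^2$, and that $a=n-b$ of them do not. Then the number of
torsion pairs in $\sCM R$ is the coefficient of $z^aw^b/(a!\,b!)$ in
\[
\frac{1}{3+z-2e^{z+w}}.
\]
\end{Theorem}

\begin{proof}
The ring $R_I$ is regular if and only if $I=\{i\}$ with
$f_i\notin\mathfrak{m}^2$, and then $\sCM R_I=0$. Otherwise $\sCM R_I$
is connected, because the stable category of an isolated hypersurface
singularity has no non-trivial thick subcategories \cite{Takahashi}.
In particular $\sCM R$ is connected. Since it is 2-periodic, it has no
bounded t-structure.

By Theorem \ref{thm:finite} and Lemma \ref{lem:blocks}, we have to
count ordered partitions with weights. A part $I$ has weight $1$ if
$R_I$ is regular and weight $2$ otherwise. Let $z$ mark the indices
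with $f_i\notin\mathfrak{m}^2$, and let $w$ mark the others. The
exponential generating function of a single part is
$P=2(e^{z+w}-1)-z$, and that of ordered partitions is $1/(1-P)$.
\end{proof}

For example, $b=0$ and $a=2,3,4$ give $4$, $20$ and $138$ torsion
pairs. The singularity $uv=y(x^2+y^3)$ has $a=b=1$. Its stable
category has no cluster tilting object and exactly $6$ torsion pairs.

\begin{thebibliography}{99}

\bibitem{BM} K.~Baur and B.~R.~Marsh, \emph{A geometric model of tube
categories}, J. Algebra \textbf{362} (2012), 178--191.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BMRRT} A.~B.~Buan, B.~R.~Marsh, M.~Reineke, I.~Reiten and
G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv.
Math. \textbf{204} (2006), 572--618.

\bibitem{BMV} A.~B.~Buan, B.~R.~Marsh and D.~F.~Vatne, \emph{Cluster
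structures from 2-Calabi-Yau categories with loops}, Math. Z.
\textbf{265} (2010), 951--970.

\bibitem{BIKR} I.~Burban, O.~Iyama, B.~Keller and I.~Reiten,
\emph{Cluster tilting for one-dimensional hypersurface singularities},
Adv. Math. \textbf{217} (2008), 2443--2484.

\bibitem{CZ} H.~Chang and B.~Zhu, \emph{Torsion pairs in finite
2-Calabi-Yau triangulated categories with maximal rigid objects},
Comm. Algebra \textbf{47} (2019); arXiv:1608.03734.

\bibitem{DK} R.~Dehy and B.~Keller, \emph{On the combinatorics of
rigid objects in 2-Calabi-Yau categories}, Int. Math. Res. Not. (2008),
Art. ID rnn029.

\bibitem{HJ} T.~Holm and P.~J\o rgensen, \emph{On a cluster category
of infinite Dynkin type, and the relation to triangulations of the
infinity-gon}, Math. Z. \textbf{270} (2012), 277--295.

\bibitem{HJR-A} T.~Holm, P.~J\o rgensen and M.~Rubey, \emph{Ptolemy
diagrams and torsion pairs in the cluster category of Dynkin type
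$A_n$}, J. Algebraic Combin. \textbf{34} (2011), 507--523.

\bibitem{HJR-D} T.~Holm, P.~J\o rgensen and M.~Rubey, \emph{Ptolemy
diagrams and torsion pairs in the cluster categories of Dynkin type
$D$}, Adv. in Appl. Math. \textbf{51} (2013), 583--605.

\bibitem{HJR} T.~Holm, P.~J\o rgensen and M.~Rubey, \emph{Torsion
pairs in cluster tubes}, J. Algebraic Combin. \textbf{39} (2014),
587--605. Numbering as in arXiv:1207.3206.

\bibitem{HMS} D.~Huybrechts, E.~Macr\`\i\ and P.~Stellari,
\emph{Stability conditions for generic K3 categories}, Compos. Math.
\textbf{144} (2008), 134--162.

\bibitem{IW} O.~Iyama and M.~Wemyss, \emph{Reduction of triangulated
categories and maximal modification algebras for $cA_n$
singularities}, J. Reine Angew. Math. \textbf{738} (2018), 149--202.
Numbering as in arXiv:1304.5259.

\bibitem{IY} O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated
categories and rigid Cohen-Macaulay modules}, Invent. Math.
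\textbf{172} (2008), 117--168.

\bibitem{Keller} B.~Keller, \emph{On triangulated orbit categories},
Doc. Math. \textbf{10} (2005), 551--581.

\bibitem{Kussin} D.~Kussin, \emph{Weighted noncommutative regular
projective curves}, J. Noncommut. Geom. \textbf{10} (2016),
1465--1540.

\bibitem{Mukai} S.~Mukai, \emph{On the moduli space of bundles on K3
surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984),
Tata Inst. Fund. Res., 1987, 341--413.

\bibitem{Ng} P.~Ng, \emph{A characterization of torsion theories in
the cluster category of Dynkin type $A_\infty$}, arXiv:1005.4364.

\bibitem{RVdB} I.~Reiten and M.~Van den Bergh, \emph{Noetherian
hereditary abelian categories satisfying Serre duality}, J. Amer.
Math. Soc. \textbf{15} (2002), 295--366.

\bibitem{Takahashi} R.~Takahashi, \emph{Classifying thick
subcategories of the stable category of Cohen-Macaulay modules}, Adv.
Math. \textbf{225} (2010), 2076--2116.

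\bibitem{XO} J.~Xu and B.~Ouyang, \emph{Maximal rigid objects without
loops in connected 2-CY triangulated categories are cluster-tilting
objects}, arXiv:1404.1976.

\bibitem{ZZZ} J.~Zhang, Y.~Zhou and B.~Zhu, \emph{Cotorsion pairs in
the cluster category of a marked surface}, J. Algebra \textbf{391}
(2013), 209--226.

\bibitem{ZZ-max} Y.~Zhou and B.~Zhu, \emph{Maximal rigid subcategories
in 2-Calabi-Yau triangulated categories}, J. Algebra \textbf{348}
(2011), 49--60. Numbering as in arXiv:1004.5475.

\bibitem{ZZ-t} Y.~Zhou and B.~Zhu, \emph{T-structures and torsion
pairs in a 2-Calabi-Yau triangulated category}, J. London Math. Soc.
(2) \textbf{89} (2014), 213--234. Numbering as in arXiv:1210.6424.

\bibitem{ZZ-mut} Y.~Zhou and B.~Zhu, \emph{Mutation of torsion pairs
in triangulated categories and its geometric realization}, Algebr.
Represent. Theory \textbf{21} (2018), 817--832.

\end{thebibliography}

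\end{document}
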